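\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\smallskip\noindent\underline{Step #1:} \textit{#2}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title[Whitham-Green-Naghdi systems over large bathymetry]
{Sharp long time well-posedness of Whitham-Green-Naghdi systems over large bathymetry in one and two dimensions}
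\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fully dispersive Green-Naghdi system; large bathymetry; long time existence; ill-posedness}
\subjclass[2020]{Primary: 35Q35; Secondary: 76B15}

\begin{document}

\begin{abstract}
Emerald and Paulsen proved that a one-dimensional Whitham-Green-Naghdi system is well-posed for times of order $1/\max\{\ve,\beta\}$, where $\ve$ and $\beta$ measure the amplitudes of the wave and of the bottom. We obtain the time scale $1/\ve$, uniformly in $\beta\in[0,1]$ and in the shallowness parameter $\mu$. The result holds in dimensions $d=1,2$ for every Sobolev index $s>1+\frac d2$, without loss of derivatives and without any condition on the vorticity. Neither the time scale of the uniform bounds nor the range of $s$ can be improved. We prove the same theorem for the Hamiltonian Whitham-Green-Naghdi system without surface tension, under an explicit hyperbolicity condition, and show that generic data violating it strictly have no solution. Both models approximate bounded solutions of the water waves equations with an error $O(\mu^2(\ve+\beta)t)$ up to times of order $1/\ve$.
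\end{abstract}
\maketitle

\section{Introduction}

This paper concerns two fully dispersive Green-Naghdi models for gravity waves over an uneven bottom, in horizontal dimension $d\in\{1,2\}$. The unknowns are the surface elevation $\zeta(t,x)\in\R$ and a horizontal velocity $v(t,x)\in\R^d$. The bottom profile $b(x)$ is given, and $h=1+\ve\zeta-\beta b$ is the depth. The first model is
\begin{equation}\label{WGN}
\begin{cases}
\partial_t\zeta+\nabla\cdot(hv)=0,\\
(h+\mu h\mathcal T)(\partial_tv+\ve v\cdot\nabla v)+h\nabla\zeta+\mu\ve h(\mathcal Q+\mathcal Q_b)=0,
\end{cases}
\end{equation}
where
\begin{align*}
\mathcal Tv&=-\frac1{3h}\nabla\G(h^3\G\nabla\cdot v)
+\frac\beta{2h}\big(\nabla\G(h^2\nabla b\cdot v)-h^2\nabla b\,\G\nabla\cdot v\big)+\beta^2(\nabla b\cdot v)\nabla b,\\
\mathcal Q&=\frac2{3h}\nabla\G(h^3q),\qquad
q=(\G\nabla\cdot v)^2-\frac12\G\big((\nabla\cdot v)^2-\tr((\nabla v)^2)\big),\\
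\mathcal Q_b&=\beta hq\nabla b+\frac\beta{2h}\nabla\G\big(h^2\,v\cdot(\nabla^2b)v\big)+\beta^2\big(v\cdot(\nabla^2b)v\big)\nabla b,
\end{align*}
and $\G=\mathrm F^{\frac12}$ is the Fourier multiplier with symbol
\begin{equation}\label{defG}
G(\xi)=\sqrt{\frac3{\mu|\xi|^2}\Big(\frac{\sqrt\mu|\xi|}{\tanh(\sqrt\mu|\xi|)}-1\Big)}.
\end{equation}
For $d=1$ one has $q=(\G\partial_xv)^2$, and \eqref{WGN} is exactly the system of Emerald and Paulsen \cite{EP}. For $d=2$ it is an extension that we propose here. The second model is
\begin{equation}\label{HWGN}
\begin{cases}
\partial_t\zeta+\nabla\cdot(hv)=0,\\
\partial_tu+\ve(\curl u)v^\perp+\nabla\zeta+\frac\ve2\nabla|v|^2+\mu\ve\nabla\mathcal R=0,
\end{cases}
\end{equation}
where
\[
u=v+\mu\mathcal Tv,\qquad \mathcal R=v\cdot\mathcal Tv-\tfrac12\big(h\G\nabla\cdot v-\beta\nabla b\cdot v\big)^2 .
\]
When $\curl u=0$, a condition that the flow preserves, this is the Hamiltonian Whitham-Green-Naghdi system of \cite{DIT,Emerald,Duchene}. We include vorticity as Duch\^ene and Israwi \cite{DI} do for the classical equations.

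The parameters $\mu$, $\ve$ and $\beta$ measure shallowness, nonlinearity and the height of the bathymetry. They range over the shallow water regime
\[
\mathcal A_{\mathrm{SW}}=\{(\mu,\ve,\beta):\ 0<\mu\le\mu_{\max},\ 0\le\ve\le1,\ 0\le\beta\le1\}.
\]
If $\G$ is replaced by the identity, both models become the classical Green-Naghdi system. With the choice \eqref{defG} they have the dispersion relation of the water waves equations, and their precision improves from $O(\mu^2)$ to $O(\mu^2(\ve+\beta))$.

The Cauchy problem for \eqref{WGN} was solved in \cite{EP} for $d=1$, $s>\frac32$ and $b\in H^{s+2}$, on a time interval of length $O(1/\max\{\ve,\beta\})$. For a small wave crossing an obstacle comparable to the depth, this interval has length $O(1)$, whereas nonlinear effects need a time $1/\ve$ to develop. The case $d=2$ is left open in \cite[Remarks 3.3 and 3.4]{EP}. For \eqref{HWGN}, Duch\^ene, Israwi and Talhouk \cite{DIT} proved well-posedness for $d=1$ and a flat bottom after adding surface tension. The system has been studied numerically in \cite{DK}, but we know of no Cauchy theory for it without surface tension.

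For other models, the time scale $1/\ve$ over large bathymetry goes back to the work of Bresch and M\'etivier \cite{BM} on the Saint-Venant system, which builds on the low Mach number analysis of M\'etivier and Schochet \cite{MS}. M\'esognon-Gireau obtained it for water waves with surface tension \cite{MG1} and for a modified Boussinesq-Peregrine system \cite{MG2}. Another Boussinesq-type system is treated in \cite{LSX}, and large time existence for pure gravity waves is the subject of the recent preprint \cite{FM}.

Here we reach the time scale $1/\ve$ for both \eqref{WGN} and \eqref{HWGN}, in both dimensions and on the whole of $\mathcal A_{\mathrm{SW}}$. For \eqref{WGN} with $d=1$, the hypotheses are those of \cite{EP}.

\subsection{Definitions and notations}
\begin{itemize}
\item We set $\jp\xi=(1+|\xi|^2)^{1/2}$, $\J^\tau=\jp{\mathrm D}^\tau$ and $|f|_\tau=|\J^\tau f|_{L^2}$. The scalar product of $L^2$ is $(\cdot,\cdot)$, and $[A,B]=AB-BA$.
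\item For $d=2$ we set $v^\perp=(-v_2,v_1)$, $f\wedge g=f_1g_2-f_2g_1$ and $\curl g=\nabla\wedge g$. For $d=1$ these expressions are zero.
\item The depth at rest is $h_b=1-\beta b$, and $\bb=\sqrt\mu\,\beta\nabla b$.
\item The notation $f\lesssim g$ stands for $f\le Cg$ with $C$ independent of $(\mu,\ve,\beta)$, and $f\simeq g$ stands for $f\lesssim g\lesssim f$.
\item A symbol $m$, possibly matrix-valued and depending on $\mu$, is in $\mathcal S^r$ if $|m(\xi)|+\jp\xi|\nabla m(\xi)|\lesssim\jp\xi^r$. We often use the same letter for a symbol and its multiplier.
\end{itemize}

\subsection{Main results}
The data are subject to the non-cavitation condition
\begin{equation}\label{NC}
1+\ve\zeta_0-\beta b\ge h_0\quad\text{on }\R^d,
\end{equation}
for some $h_0\in(0,1)$.

\begin{Def}
The energy space $Y^s_\mu$ is defined by the norm
\[
|(\zeta,v)|_{Y^s_\mu}^2=|\zeta|_s^2+|v|_s^2+\mu|\G\nabla\cdot v|_s^2 .
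\]
A solution on $[0,T]$ is an element of $C([0,T];Y^s_\mu)\cap C^1([0,T];Y^{s-1}_\mu)$ that satisfies the equations and has $\inf h>0$.
\end{Def}

For $d=1$ this norm is equivalent to the one in \cite{EP}, uniformly in $\mu$.

\begin{thm}[Well-posedness]\label{thmWP}
Let $d\in\{1,2\}$, $s>1+\frac d2$, $h_0\in(0,1)$ and $M>0$. There is $C=C(d,s,h_0,M,\mu_{\max})$ with the following property. Let $(\mu,\ve,\beta)\in\mathcal A_{\mathrm{SW}}$ and $|b|_{s+2}\le M$, and let $(\zeta_0,v_0)\in Y^s_\mu$ satisfy \eqref{NC} and $\ve|(\zeta_0,v_0)|_{Y^s_\mu}\le M$. Set
\[
T=\frac1{C\ve|(\zeta_0,v_0)|_{Y^s_\mu}},
\]
or take any finite $T$ if the denominator vanishes. Then \eqref{WGN} has a unique solution on $[0,T]$ with these data, and
\begin{equation}\label{bound}
\sup_{0\le t\le T}|(\zeta,v)(t)|_{Y^s_\mu}\le C|(\zeta_0,v_0)|_{Y^s_\mu}.
\end{equation}
The flow map is continuous from a neighborhood of $(\zeta_0,v_0)$ in $Y^s_\mu$ to $C([0,T];Y^s_\mu)$.
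\end{thm}

For the Hamiltonian system, well-posedness is decided by the sign of
\begin{equation}\label{defa}
\fa=1-\mu\ve^2(\G\nabla\cdot v)\big(h\G\nabla\cdot v-\beta\nabla b\cdot v\big).
\end{equation}

\begin{thm}[The Hamiltonian system]\label{thmH}
Let $d\in\{1,2\}$ and $s>1+\frac d2$.
\begin{enumerate}
\item Theorem \ref{thmWP} holds for \eqref{HWGN} if the data also satisfy $\fa\ge h_0$ on $\R^d$.
\item Fix $(\mu,\ve,\beta)\in\mathcal A_{\mathrm{SW}}$ with $\ve>0$, and $b\in H^{s+2}$. In the open set of data in $Y^s_\mu$ with $\inf h>0$ and $\inf\fa<0$, those for which \eqref{HWGN} has a solution on some interval $[0,T]$, $T>0$, form a meagre subset.
\end{enumerate}
\end{thm}

\begin{remark}
Since $|\fa-1|\lesssim\mu\ve^2|v|_s^2$, the condition in (1) holds for bounded data when $\mu\ve^2$ is small. The open set in (2) is not empty: take a large multiple of a smooth $v_0$ with $v_0(0)=0\neq(\G\nabla\cdot v_0)(0)$.
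\end{remark}

The next result shows that \eqref{bound} cannot hold uniformly on any time scale longer than $1/\ve$, and that it fails for $s=1+\frac d2$.

\begin{prop}[Optimality]\label{propOpt}
Let $d\in\{1,2\}$, $\beta=0$, $\sigma\ge1+\frac d2$ and $L\ge1$, and consider either system. There is $\Theta>0$, with $\Theta\le1/L$ if $\sigma=1+\frac d2$, such that the following holds. For every small $\ve>0$ there are $\mu\in(0,\mu_{\max}]$ and data in $H^\infty$, with $|(\zeta_0,v_0)|_{Y^\sigma_\mu}\le1$ and $h,\fa\ge\frac12$, whose solution satisfies $|(\zeta,v)(t)|_{Y^\sigma_\mu}\ge L$ at some time $t\le\Theta/\ve$.
\end{prop}

Finally, we compare the models with the water waves equations
\begin{equation}\label{WW}
\begin{cases}
\partial_t\zeta-\frac1\mu\mathcal G^\mu\psi=0,\\
\partial_t\psi+\zeta+\frac\ve2|\nabla\psi|^2-\frac{\mu\ve}2\dfrac{(\frac1\mu\mathcal G^\mu\psi+\ve\nabla\zeta\cdot\nabla\psi)^2}{1+\mu\ve^2|\nabla\zeta|^2}=0.
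\end{cases}
\end{equation}
Here $\mathcal G^\mu=\mathcal G^\mu[\ve\zeta,\beta b]$ is the Dirichlet-Neumann operator and $\psi$ is the surface value of the velocity potential $\Phi$; see \cite{Lannes}. The averaged velocity is $\overline V=h^{-1}\int_{-1+\beta b}^{\ve\zeta}\nabla\Phi\,dz$.

\begin{thm}[Justification]\label{thmJ}
Let $d,s,h_0,M$ be as in Theorem \ref{thmWP}. There are $n\in\mathbb N$ and $C>0$ such that the following holds for all $(\mu,\ve,\beta)\in\mathcal A_{\mathrm{SW}}$ with $\ve>0$. Let $(\zeta,\psi)$ solve \eqref{WW} on $[0,\tilde T]$, with $h\ge h_0$ and $|(\zeta,\nabla\psi,b)|_{s+n}\le M$. Let $(\zeta^{\mathrm{WGN}},v^{\mathrm{WGN}})$ solve \eqref{WGN} with data $(\zeta,\overline V)|_{t=0}$. Then
\[
\big|(\zeta-\zeta^{\mathrm{WGN}},\overline V-v^{\mathrm{WGN}})(t)\big|_{Y^s_\mu}\le C\mu^2(\ve+\beta)t
\qquad\text{for }0\le t\le\min\Big\{\tilde T,\frac1{C\ve}\Big\}.
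\]
The same is true for \eqref{HWGN} if $\fa\ge h_0$ at $t=0$.
\end{thm}

\begin{remark}
We do not construct solutions of \eqref{WW}. Those of Alvarez-Samaniego and Lannes \cite{AL} have $\tilde T\gtrsim1/\max\{\ve,\beta\}$. On longer time intervals, the bound on the water wave is a hypothesis of Theorem \ref{thmJ}; see \cite{FM} on this question.
\end{remark}

\subsection{Outline}
The restriction $t\lesssim1/\beta$ in \cite{EP} comes from commutators of $\J^s$ with $h_b$. Following an idea of \cite{MS,BM}, we commute the equations with their own wave operator $A$ instead, and estimate a vorticity separately. Two difficulties remain. First, the order of $A$ drops from $1$ to $\frac12$ at the frequency $\mu^{-1/2}$. We show that $A$, $\sqrt\mu A^2$ and the vorticity together control exactly one derivative, uniformly in $\mu$. Second, transport dominates $A$ at high frequencies. We therefore need a version of $A$ whose commutator with the material derivative is of size $\ve$ and has the same order as $A$.

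Section \ref{secPre} collects the tools. Section \ref{secRef} puts both systems in a common form and discusses consistency. The uniform estimate is proved in Section \ref{secApr} and applied to differences in Section \ref{secDiff}. Sections \ref{secWP} and \ref{secJ} contain the proofs of well-posedness and justification, and Section \ref{secSharp} those of the negative results.

\section{Preliminary results}\label{secPre}

If $(\zeta,v)$ solves one of the two models, then $(\ve\zeta,\ve v)$ solves it with $\ve=1$. Unless stated otherwise we therefore take $\ve=1$, so that $h=h_b+\zeta$. We fix $s>1+\frac d2$. Constants may depend on $d,s,\mu_{\max},h_0$, on a bound for $|b|_{s+2}$, and on a number $\bar M$ that bounds the $Y^s_\mu$ norm of the states under consideration.

\subsection{Classical estimates}
We use freely that $|\hat f|_{L^1}\lesssim|f|_{s-1}$, and that $|fg|_\tau\lesssim|f|_\sigma|g|_\tau$ when $\sigma>\frac d2$ and $|\tau|\le\sigma$. The bilinear operator with symbol $m$ is defined by
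\[
\widehat{B(f,g)}(\xi)=(2\pi)^{-d}\int_{\theta+\eta=\xi}m(\theta,\eta)\hat f(\theta)\hat g(\eta)\,d\eta .
\]
The letters $\theta$, $\eta$ and $\xi$ always denote the frequencies of the first argument, the second argument and the output. Let $\ell_-$ and $\ell_+$ be the minimum and the maximum of $\jp\theta$ and $\jp\eta$. We call $B$ \emph{balanced} if
\[
|m(\theta,\eta)|\lesssim\ell_-\big(\ell_+/\jp\xi\big)^{1/2}.
\]
This holds in particular if $|m|\lesssim\ell_-$.

\begin{lemma}\label{lemBal}
If $B$ is balanced and $0\le\tau\le s$, then $|B(f,g)|_\tau+|B(g,f)|_\tau\lesssim|f|_s|g|_\tau$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $B(f,g)$. The two largest of $\jp\theta,\jp\eta,\jp\xi$ are comparable. According to whether the smallest is $\jp\theta$, $\jp\eta$ or $\jp\xi$, the quantity $\jp\xi^\tau|m|\jp\theta^{-s}\jp\eta^{-\tau}$ is bounded by a multiple of
\[
\jp\theta^{1-s},\qquad\jp\theta^{\tau-s}\jp\eta^{1-\tau},\qquad\text{or}\qquad\jp\xi^{\tau-\frac12}\ell_+^{\frac32-s-\tau}.
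\]
As $\tau\le s$ and $s+\tau\ge\frac32$, it is in all cases $\lesssim\min\{\jp\theta,\jp\eta,\jp\xi\}^{1-s}$. Since $\jp\cdot^{1-s}\in L^2$, the Young and Cauchy-Schwarz inequalities give the result.
\end{proof}

We use a symmetric form of Bony's paraproduct \cite{Bony}. Let $0\le\chi_0\le1$ be smooth, equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac14,\infty)$. Let $(a,f)\mapsto T_af$ have the symbol $\chi(\theta,\eta)=\chi_0(|\theta|/\jp{\eta+\theta/2})$. Then $T_a$ is self-adjoint for real $a$, and
\begin{equation}\label{supp}
|\theta|\le\tfrac27\jp\eta\ \text{ if }\chi\ne0,\qquad
\jp\eta\lesssim|\theta|\ \text{ if }\chi\neq1,\qquad|\nabla\chi|\lesssim\ell_+^{-1}.
\end{equation}
The last estimate of the next lemma is an elementary variant of a commutator estimate of Alazard, Burq and Zuily \cite{ABZ}.

\begin{lemma}\label{lemPara}
Let $m\in\mathcal S^r$. Then
\begin{align}
|T_af|_\tau\lesssim|a|_{s-1}|f|_\tau,\qquad|[m,T_a]f|_\tau&\lesssim|a|_s|f|_{\tau+r-1}&&(\tau\in\R),\label{P1}\\
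|(a-T_a)f|_\tau&\lesssim|a|_s|f|_{\tau-1}&&(\tau\in[0,s]),\label{P2}\\
|[m,a]f|_\tau&\lesssim|a|_s|f|_{\tau+r-1}&&(\tau,\tau+r\in[0,s]),\label{P3}\\
\big|[T_v\cdot\nabla,T_a]f-T_{T_v\cdot\nabla a}f\big|_\tau&\lesssim|v|_s|a|_{s-1}|f|_\tau&&(\tau\in\R).\label{P4}
\end{align}
\end{lemma}

\begin{proof}
Where $\chi\ne0$ we have $\jp\xi\simeq\jp\eta$ and $|m(\xi)-m(\eta)|\lesssim|\theta|\jp\eta^{r-1}$, so \eqref{P1} follows from Young's inequality. Since $(1-\chi)\jp\eta\lesssim\ell_-$, Lemma \ref{lemBal} gives \eqref{P2}. These two estimates imply \eqref{P3}.

For \eqref{P4}, let $\alpha,\theta,\eta$ be the frequencies of $v,a,f$. Up to a factor $i$, the trilinear symbol is
\[
\chi(\alpha,\theta+\eta)\chi(\theta,\eta)(\theta+\eta)-\chi(\alpha,\eta)\chi(\theta,\alpha+\eta)\eta-\chi(\alpha,\theta)\chi(\alpha+\theta,\eta)\theta .
\]
On its support $\jp{\alpha+\theta+\eta}\simeq\jp\eta$. By \eqref{supp}, replacing the three factors $\chi(\alpha,\cdot)$ by $1$ changes it by $O(|\alpha|)$. What remains is
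\[
\big(\chi(\theta,\eta)-\chi(\theta,\eta+\alpha)\big)\eta+\big(\chi(\theta,\eta)-\chi(\theta+\alpha,\eta)\big)\theta .
\]
The first term is $O(|\alpha|)$, trivially if $|\alpha|\ge|\eta|/2$ and by the mean value theorem otherwise. The second is treated in the same way. We conclude by Young's inequality.
\end{proof}

\subsection{Properties of $\mathrm F$}
Set $\omega(\xi)=\jp\xi G(\xi)$. The symbol $G$ is a smooth positive function of $\sqrt\mu\xi$, with $G\simeq\jp{\sqrt\mu\xi}^{-1/2}$ and $|\nabla G|\lesssim\sqrt\mu\jp{\sqrt\mu\xi}^{-3/2}$. Since $\sqrt\mu\jp\xi\lesssim\jp{\sqrt\mu\xi}$, it follows that
\begin{gather}
G\lesssim1,\qquad|\nabla G|\lesssim G/\jp\xi,\qquad\sqrt\mu\,\omega G\lesssim1,\qquad G^{-1}\simeq1+\mu^{\frac14}\jp\xi^{\frac12},\label{G1}\\
G(\eta)\lesssim G(\xi)\lesssim\big(\jp\eta/\jp\xi\big)^{\frac12}G(\eta)\quad\text{and}\quad\omega(\xi)\lesssim\omega(\eta)\qquad\text{if }\jp\xi\lesssim\jp\eta.\label{G2}
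\end{gather}
We also have $|G-1|\lesssim\mu|\xi|^2$. Introduce the multipliers
\[
Ev=(v,\sqrt\mu\,\G\nabla\cdot v),\qquad N=(E^*E)^{-\frac12},\qquad\Pi=EN,\qquad K=N\nabla,
\]
where $E^*(f,g)=f-\sqrt\mu\nabla\G g$. The matrix $N(\xi)$ is the identity on $\xi^\perp$, and it multiplies $\xi$ by $\nu=(1+\mu G^2|\xi|^2)^{-1/2}\simeq G$. Hence $K(\xi)=i\nu\xi$, $\nabla\cdot NV=K\cdot V$, $\curl N^{\pm1}V=\curl V$ and $\Pi^*\Pi=\mathrm{Id}$. As functions of $\sqrt\mu\xi$, the symbols $N$ and $\Pi$ are smooth of order $0$, and $N^{-1}$ is of order $\frac12$. Therefore
\begin{equation}\label{G3}
N,\Pi\in\mathcal S^0,\qquad K\in\mathcal S^1,\qquad N^{-1},\ \mu^{\frac14}K,\ \mu^{\frac14}\xi G\in\mathcal S^{\frac12},\qquad|K|\simeq|\xi|G\le\omega .
\end{equation}
From now on our unknown is
\[
U=(\zeta,V),\qquad v=NV,\qquad\text{so that}\qquad|U|_\tau=|(\zeta,v)|_{Y^\tau_\mu}.
\]
We denote by $\U$ the set of $U\in H^s$ with $|U|_s\le\bar M$ and $h\ge h_0/2$.

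\subsection{Properties of $h+\mu h\mathcal T$}
Expanding the definition of $\mathcal T$ gives
\[
h+\mu h\mathcal T=E^*\MM E,\qquad
\MM=\begin{pmatrix}h(\mathrm{Id}+\bb\otimes\bb)&-\frac12h^2\bb\\-\frac12h^2\bb^T&\frac13h^3\end{pmatrix}.
\]
We set $S=S(U)=\Pi^*\MM\Pi$.

\begin{lemma}\label{lemS}
Let $U\in\U$. Then $S$ is self-adjoint and coercive on $L^2$, and $S^{\pm1}$ are uniformly bounded on $H^\tau$ for $|\tau|\le s$. For $0\le\tau\le s$ and scalar $m\in\mathcal S^\tau$,
\begin{equation}\label{Gard}
|[m,S^{\pm1}]Z|_0\lesssim|Z|_{\tau-1},\qquad|Z|_\tau^2\lesssim(\J^\tau SZ,\J^\tau Z)+C|Z|_{\tau-1}|Z|_\tau .
\end{equation}
\end{lemma}

\begin{proof}
The quadratic form of $\MM$ at $(y,z)\in\R^d\times\R$ is $h|y|^2+h(\bb\cdot y-\frac12hz)^2+\frac1{12}h^3z^2$. As $\Pi$ is an isometry, $S$ is coercive. The matrix $\MM$ is a constant plus an $H^s$ function, so \eqref{P3} gives the bound on $[m,S]$, and with it the second inequality in \eqref{Gard}. Thus $|Z|_\tau\lesssim|SZ|_\tau+|Z|_{\tau-1}$, and by induction $|Z|_\tau\lesssim|SZ|_\tau$ for $Z\in H^\tau$. The same bound holds uniformly for $\Pi^*(1-\lambda+\lambda\MM)\Pi$, $0\le\lambda\le1$. By the continuity method $S$ is invertible on $H^\tau$, and by duality on $H^{-\tau}$. Finally, $[m,S^{-1}]=-S^{-1}[m,S]S^{-1}$.
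\end{proof}

\section{Reformulation and consistency}\label{secRef}

We write $D_t=\partial_t+v\cdot\nabla$ and
\begin{gather*}
\delta=\nabla\cdot v=K\cdot V,\qquad w=\sqrt\mu\,\G\delta,\qquad\vartheta=\bb\cdot v,\qquad\gamma=v\cdot(\nabla\bb)v,\\
p=\tfrac13h^3w-\tfrac12h^2\vartheta,\qquad k=h^2(hw-\vartheta).
\end{gather*}
Note that $(v,w)=Ev=\Pi V$. To treat the two systems together, we set
\[
\begin{array}{lll}
\fa=1,&c=0&\text{for \eqref{WGN}},\\[2pt]
\fa=1-w(hw-\vartheta),\quad&c=\frac12h^2w\bb-\sqrt\mu\nabla\G p\quad&\text{for \eqref{HWGN}},
\end{array}
\]
and $a=h\fa-h_b=\zeta+h(\fa-1)$ in both cases. For \eqref{HWGN} this agrees with \eqref{defa}. Let $\U^+$ be the set of $U\in\U$ with $\fa\ge h_0/2$.

\begin{lemma}\label{lemRef}
Each of the two systems is equivalent to
\begin{equation}\label{common}
\begin{cases}
D_t\zeta+h\delta+\nabla h_b\cdot v=0,\\
E^*\MM D_tEv+h\nabla\zeta+E^*(\gamma h\bb,-\frac12\gamma h^2)+\mathcal N=0.
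\end{cases}
\end{equation}
For \eqref{WGN},
\begin{equation}\label{N1}
\mathcal N=E^*\MM(0,\fr),\qquad\fr=\sqrt\mu\big([\G,v\cdot\nabla]\delta+\G(\delta^2)-2(\G\delta)^2\big).
\end{equation}
For \eqref{HWGN},
\begin{equation}\label{N2}
\mathcal N=h(\fa-1)\nabla h+\tfrac12h^2w(\nabla\vartheta+\delta\bb)+\sqrt\mu\big([\nabla\G,k]\delta-\nabla[v\cdot\nabla,\G]p-\delta\nabla\G p\big).
\end{equation}
More precisely, if the first equation holds, the second left-hand side of \eqref{common} equals that of \eqref{WGN}, respectively $h$ times that of \eqref{HWGN}.
\end{lemma}

\begin{proof}
For \eqref{WGN}, the definitions give
\[
\mu h(\mathcal Q+\mathcal Q_b)=E^*\MM(0,-2\sqrt\mu q)+E^*(\gamma h\bb,-\tfrac12\gamma h^2).
\]
Since $\nabla\cdot D_tv=D_t\delta+\tr((\nabla v)^2)$, we have $ED_tv-(0,2\sqrt\mu q)=D_tEv+(0,\fr)$, and the claim follows.

For \eqref{HWGN}, let $\mathcal Lu=D_tu+\sum_ju_j\nabla v_j$. The second equation reads
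\[
\mathcal Lu+\nabla\big(\zeta-\tfrac12|v|^2-\tfrac12(hw-\vartheta)^2\big)=0,\qquad
u=v+(\vartheta-\tfrac12hw)\bb-\sqrt\mu\,h^{-1}\nabla\G p .
\]
We have $\mathcal Lv=D_tv+\frac12\nabla|v|^2$, $\mathcal L(f\nabla g)=(D_tf)\nabla g+f\nabla D_tg$, $D_th=-h\delta$ and $D_t\vartheta=\bb\cdot D_tv+\gamma$. After multiplication by $h$, the left-hand side therefore becomes
\begin{multline*}
hD_tv+h\big(\bb\cdot D_tv+\gamma-\tfrac12hD_tw+\tfrac12hw\delta\big)\bb+h(\vartheta-\tfrac12hw)\nabla\vartheta+h\nabla\zeta\\
-\sqrt\mu\big(\delta\nabla\G p+\nabla\G D_tp+\nabla[v\cdot\nabla,\G]p\big)-h(hw-\vartheta)(w\nabla h+h\nabla w-\nabla\vartheta).
\end{multline*}
It remains to substitute $D_tp=\frac13h^3D_tw-\frac12h^2(\bb\cdot D_tv+\gamma)-k\delta$. For fixed $\mu$ the operator $\nabla\G$ has order $\frac12$. Thus $\delta,u\in H^{s-1/2}$, and all the products and Leibniz rules above are valid in our class of solutions.
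\end{proof}

A map $U\mapsto f(U)$ is called \emph{regular} if, for $U,U_1,U_2\in\U$ and $0\le\tau\le s$,
\[
|f(U)|_s\lesssim|U|_s,\qquad|f(U_1)-f(U_2)|_\tau\lesssim|U_1-U_2|_\tau .
\]
It is called a \emph{remainder} if
\begin{equation}\label{rem}
|f(U)|_s\lesssim|U|_s^2,\qquad|f(U_1)-f(U_2)|_\tau\lesssim(|U_1|_s+|U_2|_s)|U_1-U_2|_\tau .
\end{equation}
Polynomials in $(\zeta,v,w,b,\nabla b,\nabla^2b)$ that vanish for $U=0$ are regular. By \eqref{G1}, $\G c$ is regular too, and in particular $|c|_{s-1/2}\lesssim|U|_s$. By Lemma \ref{lemBal}, a balanced operator applied to two regular maps is a remainder. Remainders are preserved by multipliers in $\mathcal S^0$, by $\MM$, and by $S^{-1}$. For the last point, write $S_i=S(U_i)$ and use
\begin{equation}\label{res}
S_1^{-1}-S_2^{-1}=-S_1^{-1}\Pi^*(\MM_1-\MM_2)\Pi S_2^{-1}.
\end{equation}

For $W=(z,Z)$ with values in $\R\times\R^d$, define
\begin{equation}\label{defA}
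\begin{aligned}
A(U)W&=\big(hK\cdot Z+\nabla h_b\cdot NZ,\ S^{-1}A_2W\big),\\
A_2W&=N(h_b\nabla z)+K(T_az+T_c\cdot NZ)+NT_c(K\cdot Z).
\end{aligned}
\end{equation}
We also set $\D=\partial_t+T_v\cdot\nabla$ and $\B(U)=T_v\cdot\nabla+A(U)$.

\begin{prop}\label{propPara}
There is a remainder $R$ such that, for functions with values in $\U$, system \eqref{common} is equivalent to
\begin{equation}\label{normal}
\partial_tU+\B(U)U=R(U).
\end{equation}
Adding $(r_1,r_2)$ to the right-hand side of \eqref{common} adds $(r_1,S^{-1}Nr_2)$ to that of \eqref{normal}.
\end{prop}

\begin{proof}
Write $\equiv$ for equality up to a remainder. By \eqref{supp} and \eqref{G3}, the operators that send $(f,g)$ to
\[
(f-T_f)\nabla g,\qquad f\nabla g-\nabla T_fg,\qquad f\cdot\nabla\Pi g-\Pi(T_f\cdot\nabla g)
\]
have symbols $O(\ell_-)$. The first one settles the first equation. We apply $N$ to the second equation, and we must show that it becomes $S\D V+A_2U\equiv0$. We have $NE^*\MM D_tEv\equiv S\D V$, and the term containing $\gamma$ is a remainder. Moreover,
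\[
N\big(h\nabla\zeta+h(\fa-1)\nabla h\big)\equiv N(h_b\nabla\zeta)+KT_a\zeta .
\]

\step{1}{System \eqref{WGN}.} Here $N\mathcal N=\Pi^*\MM(0,\fr)$, so it suffices to show that the three terms of $\fr$ are balanced. As an operator acting on $(v,w)$, the first has a symbol of size $|\eta|\,|G(\xi)/G(\eta)-1|$. This is $O(|\theta|)$ if $|\theta|\le\jp\eta/2$. Otherwise $\jp\eta\simeq\ell_-$, and \eqref{G2} gives the required bound. The other two terms act on $(V,V)$, and by symmetry we may assume $\jp\theta\le\jp\eta$. By \eqref{G1} and \eqref{G2}, their symbols are bounded by a multiple of
\[
\sqrt\mu\big(G(\xi)+G(\eta)\big)\omega(\theta)\omega(\eta)\lesssim\jp\theta\Big(\frac{G(\xi)}{G(\eta)}+1\Big)\lesssim\ell_-\big(\ell_+/\jp\xi\big)^{1/2}.
\]

\step{2}{System \eqref{HWGN}.} Write $c=c_1+c_2$, with $c_1=\frac12h^2w\bb$ and $c_2=-\sqrt\mu\nabla\G p$. Since $c_1$ is regular,
\[
N\big(\tfrac12h^2w(\nabla\vartheta+\delta\bb)\big)\equiv K(T_{c_1}\cdot v)+NT_{c_1}\delta .
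\]
It remains to check that the following three terms are balanced:
\begin{gather*}
I=\sqrt\mu N[\nabla\G,k]\delta,\qquad
II=\sqrt\mu K[v\cdot\nabla,\G]p+K(T_{c_2}\cdot v),\qquad
III=N(c_2-T_{c_2})\delta .
\end{gather*}

\noindent\underline{Control of $I$.} Acting on $(k,V)$, its symbol has size at most
\[
\sqrt\mu\,\big|N(\xi)\big(\xi G(\xi)-\eta G(\eta)\big)\big|\,\omega(\eta).
\]
If $|\theta|\le\jp\eta/2$, this is $\lesssim\sqrt\mu|\theta|G(\eta)\omega(\eta)\lesssim|\theta|$. Otherwise we use $|N(\xi)\xi|\lesssim\omega(\xi)$ and bound it by $\sqrt\mu\,\omega(\xi)G(\xi)\omega(\eta)+\sqrt\mu|\eta|G(\eta)\omega(\eta)\lesssim\jp\eta\lesssim\ell_-$.

\noindent\underline{Control of $II$.} Acting on $(p,v)$, its symbol has size at most
\[
\sqrt\mu\,\omega(\xi)\,|\theta|\,\big|(1-\chi)G(\theta)-G(\xi)\big|.
\]
By \eqref{supp} and \eqref{G2} we have $(1-\chi)G(\theta)\lesssim G(\xi)$, so this is $O(|\theta|)$. That is enough if $\jp\theta\le4\jp\eta$. Otherwise $\chi=0$ and $|\theta|\,|G(\theta)-G(\xi)|\lesssim|\eta|G(\xi)$, so the symbol is $O(|\eta|)$.

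\noindent\underline{Control of $III$.} Acting on $(p,V)$, its symbol has size at most
\[
(1-\chi)\sqrt\mu\,|N(\xi)\theta|\,G(\theta)\,\omega(\eta).
\]
On its support $\jp\eta,\jp\xi\lesssim\jp\theta$, and $|N(\xi)\theta|\lesssim\omega(\xi)+|\eta|$. It is therefore bounded by a multiple of $\sqrt\mu\,\omega(\xi)G(\xi)\omega(\eta)+\sqrt\mu|\eta|G(\eta)\omega(\eta)\lesssim\ell_-$.
\end{proof}

For the last statement of this section we restore the parameter $\ve$.

\begin{prop}\label{propCons}
Let $(\zeta,\psi)$ be as in Theorem \ref{thmJ}, with $n$ large enough. Then $(\ve\zeta,\ve\overline V)$ is $O(\ve)$ in $Y^{s+1}_\mu$. For either choice of $\mathcal N$, it solves \eqref{common} with right-hand side $(0,r_2)$, where $|r_2|_s\lesssim\ve\mu^2(\ve+\beta)$.
\end{prop}

\begin{proof}
We quote two facts. Each holds in any given Sobolev norm, uniformly on $\mathcal A_{\mathrm{SW}}$, if $h\ge h_0$ and $(\zeta,\nabla\psi,b)$ is bounded in a sufficiently high Sobolev norm.
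\begin{enumerate}
\item The pair $(\zeta,\overline V)$ satisfies the first equation of \eqref{HWGN} exactly. It satisfies the second, without the term $\ve(\curl u)v^\perp$, up to $O(\mu^2(\ve+\beta))$. This is \cite[Theorem 10.5]{Duchene}, in the form given in \cite[Proposition 3.1 and Remark 3.3]{EP}.
\item One has $\overline V=\nabla\psi-\mu\mathcal T_0\nabla\psi+O(\mu^2)$, where $\mathcal T_0$ is $\mathcal T$ with $\G=\mathrm{Id}$; see \cite[Section 3.6]{Lannes}.
\end{enumerate}
By (2) and $|G-1|\lesssim\mu|\xi|^2$, the velocity $\overline V$ is bounded and $u=\nabla\psi+O(\mu^2)$. Hence $\ve(\curl u)\overline V^\perp=O(\ve\mu^2)$. With (1) and Lemma \ref{lemRef}, this proves the claim for \eqref{N2}.

Both \eqref{N1} and \eqref{N2} are $\mu$ times an expression quadratic in $v$. When $\G=\mathrm{Id}$, both are equal to $\frac13\nabla(h^3w^2)+\frac12h^2w\delta\bb$. Evaluated at $(\ve\zeta,\ve\overline V)$, they therefore differ by $O(\ve^2\mu^2)$.
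\end{proof}

\section{A priori estimates}\label{secApr}

\subsection{The linear problem}

\begin{lemma}\label{lemB}
Let $U,U_1,U_2\in\U$ and $0\le\tau\le s$, and let $m\in\mathcal S^\tau$ be scalar. The operators
\[
\B(U):H^\tau\to H^{\tau-1},\qquad[m,\B(U)]:H^\tau\to L^2
\]
are uniformly bounded, and are uniformly Lipschitz functions of $U\in\U\subset H^s$. Moreover,
\begin{equation}\label{Bdiff}
\begin{aligned}
|(\B(U_1)-\B(U_2))W|_0&\lesssim|U_1-U_2|_0|W|_s,\\
|(\B(U_1)-\B(U_2))W|_s&\lesssim|U_1-U_2|_s|W|_{s+1}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The operator $\B$ depends on $U$ through $S^{-1}$, which is handled by Lemma \ref{lemS} and \eqref{res}, and otherwise affinely through the regular maps $\zeta,v,a,\G c$. For the terms that do not contain $c$, all the assertions follow from \eqref{P1}, \eqref{P3}, the product estimates and the bound $|T_fg|_1+|T_f\nabla g|_0\lesssim|f|_0|g|_s$.

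Let $P$ be one of the operators $KT_c\cdot N$ and $NT_cK\cdot{}$. By \eqref{P1}, it maps $H^\sigma$ to $H^{\sigma-1}$ for all $\sigma$, with norm $\lesssim|c|_{s-1}\lesssim|\G c|_s$. Where $\chi\ne0$ we have $\omega(\xi)\simeq\omega(\eta)\lesssim G(\theta)\jp\eta$. Hence $|PZ|_0\lesssim|\G c|_0|Z|_s$. For the same reason the symbol of $[m,P]$ is $O(|\theta|G(\theta)\jp\eta^\tau)$, so that $|[m,P]Z|_0\lesssim|\G c|_s|Z|_\tau$. As $P$ is linear in $c$, these bounds also apply to differences.
\end{proof}

\begin{prop}\label{propLin}
Let $U:[0,T]\to\U^+$ be Lipschitz with values in $H^{s-1}$, with $|U|_s+|\partial_tU|_{s-1}\le\rho$. Let $0\le\tau\le s$, $W_0\in H^\tau$ and $f\in L^1(0,T;H^\tau)$. Then the problem
\[
\partial_tW+\B(U)W=f,\qquad W(0)=W_0,
\]
has a unique solution in $L^\infty(0,T;L^2)$. It belongs to $C([0,T];H^\tau)$ and is given by Duhamel's formula. For $t'\le t$, the propagator satisfies
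\begin{equation}\label{crude}
\|\mathscr S(t,t')\|_{L^2\to L^2}\le C_0e^{C\rho(t-t')},\qquad\|\mathscr S(t,t')\|_{H^\tau\to H^\tau}\le C_0e^{C(1+\rho)(t-t')}.
\end{equation}
Here $C_0$ depends only on $h_0$ and on the $L^\infty$ norms of $h$, $\fa$ and $\bb$.
\end{prop}

\begin{proof}
The symmetrizer is $\Sigma=\mathrm{diag}(\fa,S)$. Its upper and lower bounds on $L^2$ determine $C_0$, and $\|\partial_t\Sigma\|_{L^2\to L^2}\lesssim\rho$. We claim that
\begin{equation}\label{skew}
|(\Sigma\B W,W)|\lesssim\rho|W|_0^2\qquad\text{for }W\in H^1.
\end{equation}
In $(\Sigma AW,W)$ the two terms containing $c$ cancel, because $T_c$ is self-adjoint. Since $h\fa=h_b+a$, an integration by parts leaves
\[
(\Sigma AW,W)=\big((a-T_a)z,K\cdot Z\big)+\big((\fa-1)z,\nabla h_b\cdot NZ\big).
\]
This is $O(\rho|W|_0^2)$, by \eqref{P2} with $\tau=1$. For $X=T_v\cdot\nabla$ we have $X+X^*=-T_\delta$, so
\[
2(\Sigma XW,W)=([\Sigma,X]W,W)-(T_\delta\Sigma W,W).
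\]
By Lemma \ref{lemPara}, the operators $X-v\cdot\nabla$, $[X,\Pi]$ and $[X,\Pi^*]$ are $O(\rho)$ on $L^2$. Since $\fa$ and $\MM$ are Lipschitz, so is $[\Sigma,X]$. This proves \eqref{skew}.

Let $\Delta_n=\chi_0(|\mathrm D|/n)$, and solve the differential equation $\partial_tW_n+\Delta_n\B\Delta_nW_n=f$ in $H^\tau$. For $Y\in L^2$,
\[
(\Sigma\Delta_n\B\Delta_nY,Y)=(\Sigma\B\Delta_nY,\Delta_nY)+(\B\Delta_nY,[\Delta_n,\Sigma]Y)=O\big((1+\rho)|Y|_0^2\big),
\]
because $[\Delta_n,\Sigma]:L^2\to H^1$ is uniformly bounded by \eqref{P3}. We differentiate $(\Sigma\J^\tau W_n,\J^\tau W_n)$ in time and use Lemma \ref{lemB} with $m=\J^\tau$. This gives
\[
|W_n(t)|_\tau\le C_0e^{C(1+\rho)t}\Big(|W_0|_\tau+\int_0^t|f|_\tau\Big).
\]
A weak limit of $W_n$ is a solution and obeys the same bound.

Now let $W$ be any solution in $L^\infty(0,T;L^2)$. The commutators $[\Delta_n,\B]$ are uniformly bounded on $L^2$ and tend to zero on a dense set, so they tend to zero strongly. Thus $\Delta_nW$ solves the equation with a source that tends to $f$ in $L^1(0,T;L^2)$. Applying \eqref{skew} to $\Delta_nW$ and to $(\Delta_n-\Delta_{n'})W$ gives the first bound in \eqref{crude}, uniqueness, and continuity in $L^2$. The same argument applied to $\J^\tau W$ gives continuity in $H^\tau$.
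\end{proof}

\subsection{An elliptic estimate at rest}
Our aim is to replace $1+\rho$ by $\rho$ in \eqref{crude}. In this subsection we assume $h_b\ge h_0/4$, and a subscript $b$ denotes the value of an operator at $U=0$. Define
\[
\Gamma g=h_b\curl(h_b^{-1}N^{-1}g)=\curl g-h_b^{-1}\nabla h_b\wedge N^{-1}g,\qquad\Omega_bW=\Gamma S_bZ .
\]
Then
\begin{equation}\label{Gamma}
\Gamma N(h_b\nabla f)=0,\qquad\Gamma Kf=-h_b^{-1}\nabla h_b\wedge\nabla f .
\end{equation}
In particular $\Omega_bA_b=0$.

\begin{lemma}\label{lemEll}
For $0\le\tau\le s-1$ and $W\in H^{\tau+1}$,
\[
|W|_{\tau+1}\lesssim|W|_\tau+|A_bW|_\tau+\sqrt\mu|A_b^2W|_\tau+|\Omega_bW|_\tau .
\]
\end{lemma}

\begin{proof}
Call the right-hand side $\mathcal E$, and set $[W]_\sigma=|Kz|_\sigma+|K\cdot Z|_\sigma$. Let $W'=(z',Z')=A_bW$. By \eqref{defA},
\[
h_bK\cdot Z=z'-\nabla h_b\cdot NZ,\qquad h_bKz=S_bZ'-[N,h_b]\nabla z .
\]
With \eqref{P3}, this gives
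\begin{equation}\label{E1}
[W]_\sigma\lesssim|A_bW|_\sigma+|W|_\sigma\qquad(0\le\sigma\le s).
\end{equation}
Next let $\frac12\le\sigma\le s$. For vector fields,
\[
(f,g)_{H^\sigma}=(f,g)_{H^{\sigma-1}}+(\nabla\cdot f,\nabla\cdot g)_{H^{\sigma-1}}+(\curl f,\curl g)_{H^{\sigma-1}} .
\]
Taking $f=S_bZ$ and $g=Z$, we deduce from \eqref{Gard} that
\[
|Z|_\sigma\lesssim|\nabla\cdot Z|_{\sigma-1}+|\curl S_bZ|_{\sigma-1}+|Z|_{\sigma-1}.
\]
As $N^{-1}\in\mathcal S^{1/2}$, we have $|\curl S_bZ-\Omega_bW|_{\sigma-1}\lesssim|Z|_{\sigma-1/2}$. By \eqref{G1} and \eqref{G3}, $|\xi|\lesssim|K|(1+\mu^{1/4}\jp\xi^{1/2})$. Using this for $\nabla z$ and $\nabla\cdot Z$, we find
\begin{equation}\label{E2}
|W|_\sigma\lesssim[W]_{\sigma-1}+\mu^{\frac14}[W]_{\sigma-\frac12}+|\Omega_bW|_{\sigma-1}+|W|_{\sigma-\frac12}.
\end{equation}
With $\sigma=\tau+1$, estimates \eqref{E1} and \eqref{E2} yield
\[
|W|_{\tau+1}\lesssim\mathcal E+\mu^{\frac14}|W'|_{\tau+\frac12}+|W|_{\tau+\frac12}.
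\]
The identity
\begin{equation}\label{half}
N(h_b\nabla z)=K(h_bz)-N(z\nabla h_b)
\end{equation}
and the fact that $\mu^{1/4}K\in\mathcal S^{1/2}$ show that $W'\in H^{\tau+1/2}$. We may thus apply \eqref{E2} to $W'$ with $\sigma=\tau+\frac12$. Since $\Omega_bW'=0$ and $\mu^{1/4}[W']_{\tau-1/2}\lesssim|W'|_\tau$, we obtain
\[
\mu^{\frac14}|W'|_{\tau+\frac12}\lesssim|W'|_\tau+\sqrt\mu\,[W']_\tau\lesssim\mathcal E,
\]
where the last step is \eqref{E1} for $W'$. Finally, $|W|_{\tau+1/2}$ is absorbed by interpolation.
\end{proof}

\subsection{The uniform estimate}

\begin{prop}\label{propUnif}
Let $U:[0,T]\to\U^+$ be a solution of \eqref{normal} with $|U|_s\le\rho\le\bar M$. Then, for $0\le\tau\le s$ and $0\le t'\le t\le T$,
\begin{equation}\label{unif}
\|\mathscr S(t,t')\|_{H^\tau\to H^\tau}\le Ce^{C\rho(t-t')}.
\end{equation}
\end{prop}

\begin{proof}
The equation gives $|\partial_tU|_{s-1}\lesssim\rho$. By \eqref{crude}, we may assume $\rho\le\rho_0$ for a small constant $\rho_0$. In particular $h_b\ge h_0/4$.

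\step{1}{The coefficients vary slowly along the flow.} Let $\|f\|=|f|_{s-1}+\mu^{1/4}|f|_{s-1/2}$. By \eqref{G3} and \eqref{half}, $\|A(U)U\|\lesssim\rho$, and hence $\|\D U\|\lesssim\rho$. The operators $D_t-\D$ and $[\D,\Pi]$ are $O(\rho)$ on $H^s$. Therefore $\|D_t(\zeta,v,w,b,\nabla b)\|\lesssim\rho$. By the Leibniz rule for $D_t$, we get $\|\D f\|\lesssim\rho$ for every polynomial $f$ in these quantities that vanishes for $U=0$. In particular, since $\mu^{1/4}\xi G\in\mathcal S^{1/2}$,
\[
|\D(\sqrt\mu\nabla\G p)|_{s-1}\lesssim\mu^{\frac14}|\D p|_{s-\frac12}+\rho|p|_s\lesssim\rho .
\]
We have shown that
\begin{equation}\label{slowcoef}
|f|_{s-1}+|\D f|_{s-1}\lesssim\rho\qquad\text{for }f\in\{\zeta,\ \MM-\MM_b,\ a,\ c\}.
\end{equation}

\step{2}{Slow operators.} Let $r\ge0$. We say that an operator $P$ built from $U(t)$ is \emph{slow of order $r$} if, whenever $\tau,\tau+r\in[0,s]$,
\[
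\|P\|_{H^{\tau+r}\to H^\tau}\lesssim1,\qquad\|P-P_b\|_{H^{\tau+r}\to H^\tau}+\|[\D,P]\|_{H^{\tau+r}\to H^\tau}\lesssim\rho .
\]
A composition of slow operators is slow, and the orders add. There are three basic examples.
\begin{itemize}
\item A multiplier in $\mathcal S^r$ is slow of order $r$, by \eqref{P1}.
\item Multiplication by a fixed $g\in\R+H^{s+1}$ is slow of order $0$. Indeed, $[\D,g]=v\cdot\nabla g+[(T_v-v)\cdot\nabla,g]$, and \eqref{P2} applies.
\item For $f$ as in \eqref{slowcoef}, $T_f$ is slow of order $0$. Indeed, $[\D,T_f]-T_{\D f}$ is the operator in \eqref{P4}.
\end{itemize}
It follows that
\[
\tilde h=h_b+T_\zeta\qquad\text{and}\qquad\tilde S=\Pi^*(\MM_b+T_{\MM-\MM_b})\Pi
\]
are slow of order $0$. If $\rho_0$ is small, a Neumann series shows that they are uniformly invertible on $H^\tau$ for $|\tau|\le s$. Their inverses are slow, since $[\D,P^{-1}]=-P^{-1}[\D,P]P^{-1}$.

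Let $\tilde A$ be given by \eqref{defA} with $\tilde h,\tilde S$ in place of $h,S$. By \eqref{P2},
\begin{equation}\label{AA}
\|A-\tilde A\|_{H^\tau\to H^\tau}\lesssim\rho\qquad(0\le\tau\le s).
\end{equation}
The operator $\tilde A$ is slow of order $1$. By \eqref{G3} and \eqref{half}, $\mu^{1/4}\tilde A$ is slow of order $\frac12$. Hence $\sqrt\mu\tilde A^2$ is slow of order $1$. So is the modified vorticity
\[
\Omega W=\Gamma\big(\tilde SZ-NT_c\tilde h^{-1}z\big).
\]
Its second term is chosen to cancel the last term of $A_2$. Indeed, by \eqref{Gamma},
\[
\Omega\tilde AW=-h_b^{-1}\nabla h_b\wedge\nabla(T_az+T_c\cdot NZ)-\Gamma NT_c\tilde h^{-1}(\nabla h_b\cdot NZ).
\]
Each term contains $a$ or $c$ and has order one. Thus
\begin{equation}\label{OA}
|\Omega\tilde AW|_\tau\lesssim\rho|W|_{\tau+1}\qquad(0\le\tau\le s-1).
\end{equation}

\step{3}{Gain of one derivative.} Suppose that \eqref{unif} holds for some $\tau\in[0,s-1]$. We prove it for $\tau+1$. By iteration in time, it suffices to take $t'=0$ and $\rho t\le1$. Let $W=\mathscr S(\cdot,0)W_0$ with $W_0\in H^{\tau+1}$. For $P\in\{\mathrm{Id},\tilde A,\sqrt\mu\tilde A^2\}$ we have $[P,\tilde A]=0$, so
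\begin{align*}
(\D+A)PW&=[\D,P]W+(A-\tilde A)PW-P(A-\tilde A)W,\\
\D\,\Omega W&=[\D,\Omega]W-\Omega\tilde AW-\Omega(A-\tilde A)W .
\end{align*}
These identities hold in $H^{-1}$. Indeed, $W\in C([0,T];H^1)\cap C^1([0,T];L^2)$, and the time derivative of each factor of $P$ and $\Omega$ loses at most half a derivative, since $\partial_tc\in C([0,T];H^{s-3/2})$.

By Step 2, both right-hand sides are $O(\rho|W|_{\tau+1})$ in $H^\tau$. We apply the induction hypothesis to the first equation. The propagator of $\D$ satisfies \eqref{unif} as well, because $T_\delta:L^2\to L^2$ and $[\J^\tau,T_v\cdot\nabla]:H^\tau\to L^2$ are $O(\rho)$. We obtain
\[
\big(|W|_\tau+|\tilde AW|_\tau+\sqrt\mu|\tilde A^2W|_\tau+|\Omega W|_\tau\big)(t)\lesssim|W_0|_{\tau+1}+\rho\int_0^t|W|_{\tau+1}.
\]
Replacing $\tilde A$ and $\Omega$ by $A_b$ and $\Omega_b$ changes the left-hand side by $O(\rho|W(t)|_{\tau+1})$. For small $\rho_0$, Lemma \ref{lemEll} shows that it controls $|W(t)|_{\tau+1}$. Gr\"onwall's inequality then gives $|W(t)|_{\tau+1}\lesssim|W_0|_{\tau+1}$.

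\step{4}{Conclusion.} Estimate \eqref{unif} holds for $\tau=0$ by \eqref{crude}, hence for $\tau=1$ by Step 3. By interpolation it holds for $\tau\in[0,1]$. Finitely many further applications of Step 3 reach every $\tau\le s$.
\end{proof}

\section{Estimates on the difference of two solutions}\label{secDiff}

\begin{prop}\label{propDiff}
Let $U:[0,T]\to\U^+$ be a solution of \eqref{common} with $|U|_s\le\rho\le\bar M$.
\begin{enumerate}
\item If $U':[0,T]\to\U$ is another solution with $|U'|_s\le\rho$, then
\[
|(U-U')(t)|_0\le Ce^{C\rho t}|(U-U')(0)|_0 .
\]
\item If $U':[0,T]\to\U$ solves \eqref{common} with right-hand side $(r_1,r_2)$, and $|U'|_{s+1}\le\rho$, then
\[
|(U-U')(t)|_s\le Ce^{C\rho t}\Big(|(U-U')(0)|_s+\int_0^t|(r_1,r_2)|_s\Big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{propPara}, $W=U-U'$ solves
\[
\partial_tW+\B(U)W=-\big(\B(U)-\B(U')\big)U'+R(U)-R(U')-\big(r_1,S(U')^{-1}Nr_2\big).
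\]
Let $\tau=0$ in case (1), where $r_1=r_2=0$, and $\tau=s$ in case (2). By \eqref{rem} and \eqref{Bdiff}, the right-hand side is $\lesssim\rho|W|_\tau+|(r_1,r_2)|_\tau$ in $H^\tau$. We conclude by Duhamel's formula, \eqref{unif} and Gr\"onwall's inequality.
\end{proof}

\section{Long time well-posedness}\label{secWP}

\begin{proof}[Proof of Theorem \ref{thmWP} and of Theorem \ref{thmH}(1)]
If $\ve=0$, both systems reduce to $\partial_tW+A_bW=0$. The result is then Proposition \ref{propUnif} with $U=0$ and $\rho$ arbitrarily small. Otherwise we rescale to $\ve=1$. The data satisfy $|U_0|_s\le M$ and $h,\fa\ge h_0$, and we must reach a time comparable to $1/|U_0|_s$.

\step{1}{Local existence.} Let $\mathcal X$ be the set of functions $U$ on $[0,t_0]$ with
\[
U(0)=U_0,\qquad|U(t)|_s\le M_1,\qquad|U(t)-U(t')|_{s-1}\le M_2|t-t'| .
\]
It is complete for the distance of $C([0,t_0];L^2)$. Suppose that $M_2t_0$ is small in terms of $M$ and $h_0$. Then $(\zeta,v,w)$ stays close to its initial value in $L^\infty$. Thus $h,\fa\ge h_0/2$ on $\mathcal X$, and the constant $C_0\geq1$ of Proposition \ref{propLin} does not depend on $M_1$ or $M_2$.

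For $U\in\mathcal X$, let $\Psi(U)$ solve $\partial_tW+\B(U)W=R(U)$ with $W(0)=U_0$. By \eqref{crude} and Lemma \ref{lemB},
\[
|\Psi(U)|_s\le C_0e^{C(1+M_1+M_2)t_0}(M+Ct_0),\qquad|\partial_t\Psi(U)|_{s-1}\le C(1+|\Psi(U)|_s),
\]
with $C=C(M_1)$. We choose $M_1=4C_0M$, then $M_2=C(1+M_1)$, and then $t_0$ small. With these choices $\Psi$ maps $\mathcal X$ to itself. By \eqref{rem}, \eqref{Bdiff} and \eqref{crude}, it is a contraction after a further reduction of $t_0$.

The fixed point $U$ lies in $C([0,t_0];H^s)$ by Proposition \ref{propLin}, and in $C^1([0,t_0];H^{s-1})$ by the equation. Since $|R(U)|_s\lesssim|U|_s$, Gr\"onwall's inequality gives $|U(t)|_s\lesssim|U_0|_s$. The time $t_0$ is independent of $\mu$ and $\beta$. Uniqueness follows from Proposition \ref{propDiff}(1).

\step{2}{The time of existence.} Let $\rho_1$ be a small constant. If $|U_0|_s\ge\rho_1$, then $t_0\ge t_0\rho_1/|U_0|_s$ and Step 1 is enough. Suppose that $0<|U_0|_s<\rho_1$. Let $C_1\ge1$ bound the right-hand side of \eqref{unif} when $\bar M=1$ and $\rho(t-t')\le1$, and put $\rho=4C_1|U_0|_s$. For small $\rho_1$ we have $h_b\ge\frac34h_0$, and every $U$ with $|U|_s\le\rho$ belongs to $\U^+$. As long as $|U|_s\le\rho$ and $\rho t\le1$, Proposition \ref{propUnif} gives
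\[
|U(t)|_s\le C_1|U_0|_s+C_1\int_0^t|R(U)|_s\le\frac\rho4+C\rho^2t .
\]
This is at most $\rho/2$ for $t\le1/(4C\rho)$, where we may assume $C\ge1$. By continuity and Step 1, the solution extends to this time and satisfies \eqref{bound}.

\step{3}{Continuity of the flow.} We use an argument of Kato \cite{Kato}. After enlarging $C$, Steps 1 and 2 give bounded solutions on $[0,T]$ for all data near $U_0$. Consider data $U_0^n\to U_0^\infty$ in $H^s$ in that neighborhood, with solutions $U^n$ and propagators $\mathscr S^n$, $n\le\infty$. In this step constants may depend on $T$.

By Proposition \ref{propDiff}(1), $U^n\to U^\infty$ in $C([0,T];L^2)$. By \eqref{Bdiff} and \eqref{crude},
\[
|(\mathscr S^n-\mathscr S^\infty)(t,t')W|_0\le C\sup_{[0,T]}|U^n-U^\infty|_0\,|W|_s .
\]
By density, $\mathscr S^n\to\mathscr S^\infty$ strongly on $L^2$, uniformly in $(t,t')$. Now
\[
\big(\partial_t+\B(U^n)\big)\J^sU^n=F(U^n),\qquad F(U)=\J^sR(U)-[\J^s,\B(U)]U,
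\]
and $F$ is Lipschitz from $\U\subset H^s$ to $L^2$ by Lemma \ref{lemB}. Duhamel's formula and dominated convergence give
\[
|(U^n-U^\infty)(t)|_s\le o(1)+C\int_0^t|U^n-U^\infty|_s,
\]
uniformly in $t$. Hence $U^n\to U^\infty$ in $C([0,T];H^s)$.
\end{proof}

\section{Justification as water waves models}\label{secJ}

\begin{proof}[Proof of Theorem \ref{thmJ}]
Let $U'$ be the state associated with $(\ve\zeta,\ve\overline V)$, and let $U$ be the solution of \eqref{common} with $U(0)=U'(0)$. By Proposition \ref{propCons}, $|U'|_{s+1}\lesssim\ve$. By Section \ref{secWP}, $U$ exists up to the time $1/(C\ve)$, stays in $\U^+$ and satisfies $|U|_s\lesssim\ve$. We apply Proposition \ref{propDiff}(2) with $\rho\simeq\ve$ and the residual of Proposition \ref{propCons}. This gives
\[
|(U-U')(t)|_s\lesssim e^{C\ve t}\,\ve\mu^2(\ve+\beta)t .
\]
Dividing by $\ve$ completes the proof.
\end{proof}

\section{Sharpness of the results}\label{secSharp}

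\subsection{Ill-posedness when $\fa$ takes negative values}
As in the Lax-Mizohata theory (see \cite{Metivier} for its nonlinear form), we show that the existence of a solution forces a component of the data to be smoother than $H^s$.

\begin{proof}[Proof of Theorem \ref{thmH}(2)]
Rescale to $\ve=1$, and let $U$ be a solution on $[0,T]$ with $\inf\fa|_{t=0}<0$. In this proof constants may depend on $\mu$ and $U$. Proposition \ref{propPara} and Lemma \ref{lemB} do not use the sign of $\fa$. With \eqref{P2}, they show that $Y=\J^sU$ satisfies
\begin{equation}\label{eqY}
(\partial_t+v\cdot\nabla+A)Y\in L^\infty(0,T;L^2),\qquad Y\in C([0,T];L^2).
\end{equation}

\step{1}{Wave packets.} Fix a Schwartz function $\phi$ with $|\phi|_0=1$ and with $\hat\phi$ supported in the unit ball. Given $x_0\in\R^d$ and a unit vector $e$, let $\dot x(t)=v(t,x(t))$ and $x(0)=x_0$. For large $\lambda$, set
\[
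\phi_\lambda(t,x)=\lambda^{\frac{3d}8}\phi\big(\lambda^{\frac34}(x-x(t))\big)\exp\big(i\lambda e\cdot(x-x(t))\big),\qquad\{f\}=\int f\,\overline{\phi_\lambda}\,dx .
\]
On the Fourier support of $\phi_\lambda$ we have $|\xi-\lambda e|\le\lambda^{3/4}$. There the symbols $N$, $\Pi$ and $\lambda^{-1/2}K$ agree up to $O(\lambda^{-1/4})$ with
\[
\mathsf N=\mathrm{Id}-e\otimes e,\qquad\mathsf P:Z\mapsto(\mathsf NZ,\,ie\cdot Z),\qquad i\kappa e,\quad\text{where }\kappa=(3\sqrt\mu)^{-\frac12}.
\]
Let $P$ be bounded on $L^2$ and $H^{-1/2}$. We say that it has the matrix $P_0$ as its \emph{limit} if
\[
|\{Pf\}-P_0\{f\}|\le C\lambda^{\tau-\frac14}|f|_{-\tau}\qquad\text{for }\tau\in\{0,\tfrac12\}.
\]
Limits are compatible with composition, and with inversion when $P^{-1}$ and $P_0^{-1}$ are bounded. The multipliers $N,\Pi,\Pi^*$ have the limits $\mathsf N,\mathsf P,\mathsf P^*$.

Multiplication by a bounded Lipschitz function $g$ has the limit $g(x(t))$, since $|(g-g(x(t)))\phi_\lambda|_\tau\le C\lambda^{\tau-3/4}$. The same limit holds for $T_g$ when $g\in H^{s-1/2}\subset C^{1/2}$. Indeed,
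\[
|(g-T_g)\phi_\lambda|_0\le C\lambda^{-\frac12},\qquad|(g-g(x(t)))\phi_\lambda|_0\le C\lambda^{-\frac38},
\]
and $(T_g-g(x(t)))\phi_\lambda$ has frequencies $O(\lambda)$. Consequently $S^{-1}$ has the limit $\mathsf S^{-1}$, where $\mathsf S=\mathsf P^*\MM\mathsf P$ is Hermitian and positive definite.

Finally, $K$ maps $L^2$ to $H^{-1/2}$, and $\{Kf\}=i\kappa\lambda^{1/2}e\{f\}+O(\lambda^{1/4}|f|_0)$. From \eqref{defA} and \eqref{half} we obtain $\{AY\}=\lambda^{1/2}\mathsf A(t)\{Y\}+O(\lambda^{1/4})$, where
\[
\mathsf A(t)(z,Z)=i\kappa\Big(h\,e\cdot Z,\ \mathsf S^{-1}\big[(h\fa z+c\cdot\mathsf NZ)e+(e\cdot Z)\mathsf Nc\big]\Big)
\]
and the coefficients are evaluated at $(t,x(t))$. By interpolation, $U\in C^{1/2}([0,T];H^{s-1/2})$. Thus the coefficients are $\frac12$-H\"older in $(t,x)$, and $|\mathsf A(t)-\mathsf A(0)|\le Ct^{1/2}$. Moreover $|(v-v(t,x(t)))\cdot\nabla\phi_\lambda|_0\le C\lambda^{1/4}$. Testing \eqref{eqY} against $\phi_\lambda$, we find that the bounded function $y_\lambda(t)=\{Y(t)\}$ satisfies
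\begin{equation}\label{ode}
y_\lambda'=-\lambda^{\frac12}\mathsf A(0)y_\lambda+O\big(\lambda^{\frac14}+\lambda^{\frac12}t^{\frac12}\big).
\end{equation}

\step{2}{A growing mode.} Choose $x_0$ with $\fa(0,x_0)<0$, and choose $e$ so that $c(0,x_0)\in\R e$. Then $\mathsf Nc=0$ at that point, and
\[
\mathsf A(0)^2(1,0)=-\kappa^2h^2\fa\,(e\cdot\mathsf S^{-1}e)\,(1,0)=\sigma^2(1,0)
\]
for some $\sigma>0$. The vector $(\mathsf A(0)-\sigma)(1,0)$ is nonzero, so $-\sigma$ is an eigenvalue of $\mathsf A(0)$. By continuity of the spectrum, we may move $(x_0,e)$ into a countable dense set fixed in advance and keep an eigenvalue $-\sigma$ with $\operatorname{Re}\sigma>0$. Let $\mathsf l$ be a corresponding left eigenvector of norm one. We multiply \eqref{ode} by $\exp(-\sigma\lambda^{1/2}t)\,\mathsf l$ and integrate over $[0,T]$. For some integer $n$, this gives
\begin{equation}\label{constraint}
|\mathsf l\,y_\lambda(0)|\le n\lambda^{-\frac14}\qquad\text{for all }\lambda\ge n .
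\end{equation}

\step{3}{The constraint is exceptional.} For fixed $(x_0,e)$, the vector $y_\lambda(0)$ is a continuous linear function of $U_0\in H^s$. Let $\mathcal Z(x_0,e,n)$ be the set of $U_0$ for which \eqref{constraint} holds with some $\mathsf l$ of norm one. It is closed, by compactness of the sphere. Let $(\mathbf e_j)$ run periodically through the canonical basis of $\R^{1+d}$, and define $g\in H^s$ by
\[
\J^sg=\sum_{j\ge j_0}\frac2j\,\mathbf e_j\operatorname{Re}\phi_{4^j}(0,\cdot).
\]
For large $j_0$, these packets and their conjugates have disjoint Fourier supports. Let $U_1\in H^\infty$ and $\alpha\in\R\setminus\{0\}$. For $U_0=U_1+\alpha g$ we have $y_{4^j}(0)=\alpha\mathbf e_j/j+O(4^{-j})$, which violates \eqref{constraint} for every $\mathsf l\ne0$. Such data are dense, so $\mathcal Z(x_0,e,n)$ has empty interior. By Step 2, the data in question lie in a countable union of these sets.
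\end{proof}

\subsection{Optimality of the time scale and of the regularity}

\begin{proof}[Proof of Proposition \ref{propOpt}]
Take $s=\sigma+1$. In the rescaled variables we need $|U(0)|_\sigma\le\ve$ and $|U(t)|_\sigma\ge L\ve$. In each dimension we construct a smooth approximate solution $U'$ and take $U(0)=U'(0)$.

\step{1}{The case $d=1$.} Choose $f\in C_c^\infty(\R)$ with $|f|_\sigma\le\frac14$ and $\min f'=-m<0$, and put $\Theta=1/m$. If $\sigma=\frac32$ we can take $m\ge L$, because $H^{1/2}\not\subset L^\infty$. Let
\[
\partial_tv'+(1+\tfrac32v')\partial_xv'=0,\qquad v'(0)=\ve f,\qquad1+\zeta'=(1+\tfrac12v')^2 .
\]
This simple wave solves the Saint-Venant system, and is smooth for $t<t_*=2/(3\ve m)$. Integration along characteristics gives
\[
|\partial_xv'(t)|_0^2=\int\frac{\ve^2f'(y)^2}{1+\frac32\ve tf'(y)}\,dy .
\]
This tends to infinity as $t\to t_*$, since $1+f'/m$ has a zero of order at least two. Fix a small $\ve$, and then $t_1<t_*$ with $|v'(t_1)|_1\ge2L\ve$. On $[0,t_1]$, the state $U'$ is bounded in $H^{s+1}$ uniformly in $\mu$. It has $\fa=1+O(\mu)$, and it solves \eqref{common} with $r_1=0$ and $|r_2|_s=O(\mu)$.

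As long as $|U-U'|_s$ is small, $U$ stays in $\U^+$, and Proposition \ref{propDiff}(2) gives $|U-U'|_s=O(\mu)$. By continuity and local existence, $U$ reaches the time $t_1$ when $\mu$ is small, and it has the required properties.

\step{2}{The case $d=2$.} We first find a solution $(\mathbf u,\pi)$ of the incompressible Euler equations, with values in $H^\infty(\R^2)$, such that
\[
|\mathbf u(0)|_\sigma\le\tfrac12,\qquad|\mathbf u(\Theta)|_2\ge2L .
\]
Choi and Jeong \cite[Theorem 1.2]{CJ} construct an initial vorticity in $C_c^\infty(\R^2)$, odd in $x_2$, for which $|\nabla\curl\mathbf u(t)|_0\to\infty$ as $t\to\infty$. Its velocity is in $H^\infty$. The scaling $\mathbf u\mapsto\alpha\mathbf u(\alpha t)$ then settles the case $\sigma>2$.

For $\sigma=2$ we use the theorem of Bourgain and Li \cite{BL}: there are compactly supported vorticities, arbitrarily small in $\dot H^1\cap L^\infty\cap\dot H^{-1}$, whose Yudovich solutions are unbounded in $\dot H^1$ on every interval $(0,t]$. Mollify such a datum. The resulting smooth solutions converge to the original one by Yudovich's theory \cite{Yudovich}. Their velocities therefore cannot be bounded in $L^\infty(0,1/L;H^2)$. This gives $\mathbf u$ with $\Theta\le1/L$.

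Now set $v'=\ve\mathbf u(\ve t)$ and $\zeta'=\ve^2\pi(\ve t)$. For this state $\delta$, $w$ and $\mathcal N$ vanish, and $\fa=1$. It solves \eqref{common} with $r_2=0$ and $|r_1|_s=O(\ve^3)$ on $[0,\Theta/\ve]$, for every $\mu$. As long as $|U-U'|_s\le\ve$, Proposition \ref{propDiff}(2) applies with $\rho=O(\ve)$ and gives $|U-U'|_s=O(\ve^2)$. For small $\ve$ the solution therefore reaches the time $\Theta/\ve$, and $|U(\Theta/\ve)|_\sigma\ge L\ve$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABZ} T. Alazard, N. Burq and C. Zuily, \emph{On the Cauchy problem for gravity water waves}, Invent. Math. 198 (2014), 71--163.

\bibitem{AL} B. Alvarez-Samaniego and D. Lannes, \emph{Large time existence for 3D water-waves and asymptotics}, Invent. Math. 171 (2008), 485--541.

\bibitem{Bony} J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 209--246.

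\bibitem{BL} J. Bourgain and D. Li, \emph{Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces}, Invent. Math. 201 (2015), 97--157.

\bibitem{BM} D. Bresch and G. M\'etivier, \emph{Anelastic limits for Euler-type systems}, Appl. Math. Res. Express (2010), 119--141.

\bibitem{CJ} K. Choi and I.-J. Jeong, \emph{Infinite growth in vorticity gradient of compactly supported planar vorticity near Lamb dipole}, arXiv:2108.01811.

\bibitem{Duchene} V. Duch\^ene, \emph{Many models for water waves}, arXiv:2203.11340.

\bibitem{DI} V. Duch\^ene and S. Israwi, \emph{Well-posedness of the Green-Naghdi and Boussinesq-Peregrine systems}, Ann. Math. Blaise Pascal 25 (2018), 21--74.

\bibitem{DIT} V. Duch\^ene, S. Israwi and R. Talhouk, \emph{A new class of two-layer Green-Naghdi systems with improved frequency dispersion}, Stud. Appl. Math. 137 (2016), 356--415.

\bibitem{DK} V. Duch\^ene and C. Klein, \emph{Numerical study of the Serre-Green-Naghdi equations and a fully dispersive counterpart}, arXiv:2005.13234.

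\bibitem{Emerald} L. Emerald, \emph{Rigorous derivation from the water waves equations of some full dispersion shallow water models}, arXiv:2004.09240.

\bibitem{EP} L. Emerald and M. O. Paulsen, \emph{Long time well-posedness and full justification of a Whitham-Green-Naghdi system}, arXiv:2306.00711.

\bibitem{FM} T. Fradin and B. Melinand, \emph{Large-time existence for the gravity water waves equations}, arXiv:2611.32994.

\bibitem{Kato} T. Kato, \emph{The Cauchy problem for quasi-linear symmetric hyperbolic systems}, Arch. Rational Mech. Anal. 58 (1975), 181--205.

\bibitem{Lannes} D. Lannes, \emph{The water waves problem}, Math. Surveys Monogr. 188, Amer. Math. Soc., 2013.

\bibitem{LSX} Q. Lu, J.-C. Saut and L. Xu, \emph{Long time existence for a Boussinesq-like system with strong topography variation}, arXiv:2507.17282.

\bibitem{MG1} B. M\'esognon-Gireau, \emph{The Cauchy problem on large time for the water waves equations with large topography variations}, arXiv:1407.4369.

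\bibitem{MG2} B. M\'esognon-Gireau, \emph{The Cauchy problem on large time for a Boussinesq-Peregrine equation with large topography variations}, Adv. Differential Equations 22 (2017), 457--504.

\bibitem{Metivier} G. M\'etivier, \emph{Remarks on the well-posedness of the nonlinear Cauchy problem}, Contemp. Math. 368 (2005), 337--356.

\bibitem{MS} G. M\'etivier and S. Schochet, \emph{The incompressible limit of the non-isentropic Euler equations}, Arch. Ration. Mech. Anal. 158 (2001), 61--90.

\bibitem{Yudovich} V. I. Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963), 1032--1066.

\end{thebibliography}

\end{document}
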